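\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\title[Basepoint-free theorem for proper quasi-log schemes]
{Basepoint-free theorem of Reid--Fukuda type for proper quasi-log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Nklt}{Nklt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove the basepoint-free theorem of Reid--Fukuda type for proper morphisms from quasi-log schemes. It was stated by Ambro, and proved by Fujino for projective morphisms. We also extend it to real line bundles and make it effective, with a bound that is quadratic in the relative dimension. The proofs rest on the canonical bundle formula for basic slc-trivial fibrations, which allows us to treat each stratum on a projective model of its own.
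\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We work over $\mathbb C$. All schemes are separated and of finite type, and varieties are integral. An {\em $\mathbb R$-line bundle} on $X$ is an element of $\Pic(X)\otimes_{\mathbb Z}\mathbb R$. In Section \ref{sec2} we recall the notions of a quasi-log scheme $[X,\omega]$, of its non-qlc locus $X_{-\infty}$, and of its qlc strata. This paper is about the following positivity condition.

\begin{defn}[Nef and log big $\mathbb R$-line bundles]\label{def-logbig}
Let $[X,\omega]$ be a quasi-log scheme and let $\pi\colon X\to S$ be a proper morphism. An $\mathbb R$-line bundle $N$ on $X$ is {\em nef and log big over $S$} if it is $\pi$-nef and $N|_W$ is big over $\pi(W)$ for every qlc stratum $W$.
\end{defn}

Our main result reads as follows.

\begin{thm}[Basepoint-free theorem of Reid--Fukuda type]\label{thm-main}
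Let $[X,\omega]$ be a quasi-log scheme, let $\pi\colon X\to S$ be a proper morphism, and let $L$ be a $\pi$-nef line bundle on $X$. Assume that $qL-\omega$ is nef and log big over $S$ for some real number $q>0$, and that $mL|_{X_{-\infty}}$ is $\pi$-generated for every $m\gg 0$. Then $mL$ is $\pi$-generated for every $m\gg 0$.
\end{thm}

Statements of this kind go back to Reid and Fukuda (see \cite{fukuda}). For dlt pairs and log canonical pairs, see \cite{f-dlt} and \cite{f-saturation}. Theorem \ref{thm-main} was stated by Ambro in \cite[Theorem 7.2]{ambro} without a detailed proof. Fujino proved it in \cite{f-rf} under the additional assumption that $\pi$ is projective. To the best of our knowledge, the proper case has remained open. The argument of \cite{f-rf} uses Kodaira's lemma to reduce to the case where $qL-\omega$ is $\pi$-ample, so it needs an ample line bundle on $X$. Chow's lemma does not remove this difficulty by itself, because a quasi-log structure need not pull back to a birational model.

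Our method also applies when $L$ has real coefficients.

\begin{thm}[Basepoint-free theorem for real line bundles]\label{thm-real}
Let $[X,\omega]$ be a quasi-log scheme, let $\pi\colon X\to S$ be a proper morphism, and let $L$ be a $\pi$-nef $\mathbb R$-line bundle on $X$. Assume that $qL-\omega$ is nef and log big over $S$ for some real number $q>0$, and that $L|_{X_{-\infty}}$ is $\pi$-semi-ample. Then $L$ is $\pi$-semi-ample.
\end{thm}

For projective morphisms, this is known for klt pairs (see \cite[Theorem 3.9.1]{bchm}), and for log canonical pairs when $qL-\omega$ is $\pi$-ample (see \cite[Theorem 17.1]{f-fund}). Those proofs use the cone theorem to write $L$ as a combination of nef $\mathbb Q$-line bundles. In our setting the cone theorem is not available, and a small change of $L$ may destroy the nefness of $qL-\omega$. We do not know a reference for Theorem \ref{thm-real} even when $\pi$ is projective.

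Next, we make Theorem \ref{thm-main} effective.

\begin{thm}[Effective freeness]\label{thm-eff}
In Theorem \ref{thm-main}, assume that the fibers of $\pi$ have dimension at most $n$. Let $m$ be an integer such that
$$
m>q+\frac{n(n+1)}{2}
$$
and such that $mL|_{X_{-\infty}}$ is $\pi$-generated. Then $mL$ is $\pi$-generated.
\end{thm}

Bounds of factorial size, in the style of Koll\'ar \cite{kollar-eff}, were given by Fujino for log canonical pairs in \cite{f-eff} and for projective quasi-log canonical pairs in \cite{f-effqlc}. The quadratic term is that of Angehrn and Siu \cite{as}, and we do not claim that it is optimal. Their theorem was extended to projective quasi-log canonical pairs, under an ampleness hypothesis, by Liu \cite{liu}.

We record two consequences of Theorem \ref{thm-real}.

\begin{cor}[Log canonical pairs]\label{cor-lc}
Let $(X,\Delta)$ be a log canonical pair, let $\pi\colon X\to S$ be a proper morphism, and let $L$ be a $\pi$-nef $\mathbb R$-Cartier divisor. Assume that $L-(K_X+\Delta)$ is $\pi$-nef, and that it is relatively big on $X$ and on every log canonical center. Then $L$ is $\pi$-semi-ample.
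\end{cor}

\begin{cor}[Projectivity criterion]\label{cor-proj}
In Theorem \ref{thm-real}, assume that $L\cdot C>0$ for every curve $C$ contracted by $\pi$. Then $L$ is $\pi$-ample. In particular, $\pi$ is projective.
\end{cor}

We outline the proofs. We remove the qlc strata one at a time. The ideal sheaf that appears at each stage is the direct image of a line bundle on a smooth model of the stratum which is projective over $S$ (Proposition \ref{prop-model}). The models of different strata need not be compatible. This step depends on the canonical bundle formula of Fujino and Fujino--Hashizume (Theorem \ref{thm-cbf}), and it is close to the study of normalizations in \cite{fl} and \cite{f-cone}.

On each model we run the Kawamata--Shokurov argument (see \cite{kmm}), with the multiples of $L$ replaced by the line bundles close to the ray spanned by $L$. Diophantine approximation has been combined with that argument before, for example in \cite{paun}. As in Fujino and Miyamoto \cite[Section 4]{fm}, an ample divisor on a projective model absorbs the error made in changing the coefficients of $L$.

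\section{Preliminaries}\label{sec2}

We use additive notation for line bundles. If $P$ is a line bundle and $D$ is a Cartier divisor on $Z$, then $H^i(Z,P+D)$ stands for $H^i(Z,P\otimes\mathcal O_Z(D))$. An $\mathbb R$-line bundle is relatively {\em ample}, {\em semi-ample}, or {\em big} if it is a positive real combination of line bundles with that property. For a variety that is proper over $S$, bigness over $S$ means bigness over its image. For an $\mathbb R$-divisor $B$, we write $B^{<1}$, $B^{=1}$, and $B^{>1}$ for the parts of $B$ whose coefficients satisfy the indicated condition, and $\{B\}$ for the fractional part.

Let $Y$ be a reduced divisor and let $D$ be an $\mathbb R$-divisor on a smooth variety. Suppose that they have no common component and that $Y+D$ has simple normal crossing (snc) support. Then $(Y,D|_Y)$ is called a {\em globally embedded snc pair}. An {\em snc pair} is a pair that is Zariski locally of this form. The {\em strata} of an snc pair $(Y,B)$ are the irreducible components of intersections of components of $Y$ and of $B^{=1}$. The strata of $Y$ are those of $(Y,0)$.

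\begin{defn}[Quasi-log schemes]\label{def-qlog}
A {\em quasi-log scheme} $[X,\omega]$ consists of a scheme $X$, an $\mathbb R$-line bundle $\omega$, a closed subscheme $X_{-\infty}\subsetneq X$, and finitely many subvarieties called {\em qlc strata}. We require that there be a proper morphism $f\colon (Y,B_Y)\to X$ from a globally embedded snc pair with the following properties.
\begin{itemize}
\item We have $K_Y+B_Y\sim_{\mathbb R}f^*\omega$.
\item The pull-back of functions induces an isomorphism
$$
\mathcal I_{X_{-\infty}}\simeq f_*\mathcal O_Y(\lceil -B_Y^{<1}\rceil-\lfloor B_Y^{>1}\rfloor).
$$
\item The qlc strata are the images of strata of $(Y,B_Y)$ that are not contained in $X_{-\infty}$.
\end{itemize}
\end{defn}

The second condition shows that $f$ maps $\Supp B_Y^{>1}$ into $X_{-\infty}$. It also shows that, as a set, $X$ is the union of $X_{-\infty}$ and the qlc strata.

We need the adjunction theorem of Ambro and Fujino, together with the construction used to prove it.

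\begin{thm}[{\cite[Proposition 6.3.1, Theorem 6.3.5 and its proof]{f-book}}]\label{thm-adj}
Let $[X,\omega]$ be a quasi-log scheme and let $X'$ be the union of $X_{-\infty}$ and a possibly empty set of qlc strata. Then $X'$ has a natural scheme structure with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Either $X'=X_{-\infty}$, or $[X',\omega|_{X'}]$ is a quasi-log scheme with $X'_{-\infty}=X_{-\infty}$ whose qlc strata are the qlc strata of $[X,\omega]$ contained in $X'$.
\item We can choose $f\colon(Y,B_Y)\to X$ so that $Y$ is quasi-projective and the union $Y'$ of the strata mapped into $X'$ is a union of components of $Y$. If $V$ is the union of the other components, then the pull-back of functions induces an isomorphism
$$
\mathcal I_{X'}\simeq f_*\mathcal O_V\bigl((\lceil -B_Y^{<1}\rceil-\lfloor B_Y^{>1}\rfloor-Y')|_V\bigr).
$$
\end{enumerate}
\end{thm}

The quasi-projectivity in (ii) is obtained by applying Chow's lemma and a log resolution to the ambient space of $Y$, and then \cite[Proposition 6.3.1]{f-book}. It requires no assumption on $X$.

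\begin{defn}[Basic slc-trivial fibrations]\label{def-slc}
A {\em basic $\mathbb R$-slc-trivial fibration} is a projective surjective morphism $g\colon (V,B)\to T$ from an snc pair to a normal variety such that
\begin{itemize}
\item every stratum of $V$ dominates $T$, and $g_*\mathcal O_V=\mathcal O_T$;
\item the horizontal components of $B$ have coefficients at most one;
\item $K_V+B\sim_{\mathbb R}g^*D$ for an $\mathbb R$-Cartier divisor $D$ on $T$;
\item $g_*\mathcal O_V(\lceil -B^{<1}\rceil)$ has rank one.
\end{itemize}
\end{defn}

In this situation, let $V^\nu$ be the normalization of $V$ and let $K_{V^\nu}+B^\nu$ be the pull-back of $K_V+B$. For a prime divisor $E$ over $V^\nu$, let $a(E)$ be its log discrepancy with respect to $(V^\nu,B^\nu)$. We call $E$ {\em vertical} if its center does not dominate $T$. In that case $\ord_E$ restricts on $\mathbb C(T)$ to $e_E\ord_P$, where $P$ is a prime divisor over $T$ and $e_E$ is a positive integer. For a given $P$ we put
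$$
t_P=\min_E \frac{a(E)}{e_E},
$$
where $E$ runs over the vertical divisors that induce $P$. This is the log canonical threshold over the generic point of $P$. The {\em discriminant} on a normal birational model $Z$ of $T$ is $B_Z=\sum_{P\subset Z}(1-t_P)P$.

The next theorem is due to Fujino \cite[Theorem 1.2]{f-slc} for rational coefficients and to Fujino and Hashizume \cite{fh} for real coefficients. They prove that the moduli part is b-potentially nef, which is stronger than (ii).

\begin{thm}[Canonical bundle formula]\label{thm-cbf}
Let $g\colon (V,B)\to T$ be as in Definition \ref{def-slc}. There is a proper birational morphism $T'\to T$ with the following property. Let $\mu\colon Z\to T$ be a proper birational morphism from a smooth variety that factors through $T'$. Then
\begin{enumerate}[{\rm (i)}]
\item $t_P$ is the log discrepancy of $P$ with respect to $(Z,B_Z)$, for every prime divisor $P$ over $T$;
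\item $M_Z=\mu^*D-(K_Z+B_Z)$ has nonnegative degree on every complete curve in $Z$.
\end{enumerate}
\end{thm}

We use the Kawamata--Viehweg vanishing theorem in the following form. Let $Z$ be a smooth variety that is projective over an affine scheme, and let $\Delta$ be an $\mathbb R$-divisor with snc support. If $P$ is a line bundle such that $P-(K_Z+\Delta)$ is ample, then $H^i(Z,P-\lfloor\Delta\rfloor)=0$ for $i>0$.

\section{Projective models of qlc strata}\label{sec3}

In this section, $S$ is an affine scheme. We first restate Theorem \ref{thm-cbf} in terms of sheaves.

\begin{lem}\label{lem-model}
Let $g\colon(V,B)\to T$ and $D$ be as in Definition \ref{def-slc}, with $T$ proper over $S$. Let $\Sigma$ be the horizontal part of $B^{=1}$. Assume that $\Sigma$ is Cartier and that every stratum of $(V,\Sigma)$ dominates $T$. Let $N$ be an $\mathbb R$-line bundle on $T$ that is nef and big over $S$.

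Then there are a smooth variety $Z$ projective over $S$, a proper birational morphism $\mu\colon Z\to T$, and a $\mathbb Q$-divisor $\Delta$ on $Z$ with snc support such that
\begin{enumerate}[{\rm (a)}]
\item $\mu^*(D+N)-(K_Z+\Delta)$ is ample;
\item $\mu_*\mathcal O_Z(-\lfloor\Delta\rfloor)=g_*\mathcal O_V(-\lfloor B\rfloor+\Sigma)$ as subsheaves of $\mathbb C(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct $Z$ and $\Delta$. By Chow's lemma and resolution of singularities, there is a smooth model $Z_0$ of $T$ that is projective over $S$ and dominates the model $T'$ of Theorem \ref{thm-cbf}. By Kodaira's lemma, the pull-back of $N$ to $Z_0$ is the sum of an ample $\mathbb R$-line bundle and an effective $\mathbb R$-divisor $G_0$.

Let $Z\to Z_0$ be a sequence of blow-ups giving a log resolution of $\Supp B_{Z_0}\cup\Supp G_0$. Adding a small exceptional divisor to the pull-back of $G_0$, we obtain an effective $\mathbb R$-divisor $G$ such that $\mu^*N-G$ is ample. By Theorem \ref{thm-cbf} (i), $K_Z+B_Z$ is the pull-back of $K_{Z_0}+B_{Z_0}$. Hence $\Supp B_Z\cup\Supp G$ is snc.

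Since $N$ is nef over $S$, the class $\mu^*N-\varepsilon G$ is ample for $0<\varepsilon\leq 1$. By Theorem \ref{thm-cbf} (ii), so is
$$
\mu^*(D+N)-(K_Z+B_Z+\varepsilon G)=M_Z+\mu^*N-\varepsilon G.
$$
We take $\varepsilon$ small and slightly increase the irrational coefficients of $B_Z+\varepsilon G$. This gives a $\mathbb Q$-divisor $\Delta$ that satisfies (a) and $\lfloor\Delta\rfloor=\lfloor B_Z\rfloor$.
\end{step}
\begin{step}
We prove (b). Over the generic point of $T$, the divisor $-\lfloor B\rfloor+\Sigma$ coincides with the effective divisor $\lceil -B^{<1}\rceil$. Thus $g_*\mathcal O_V(-\lfloor B\rfloor+\Sigma)$ is torsion-free with generic stalk $\mathbb C(T)$. Let $U\subset T$ be open and let $\varphi\in\mathbb C(T)^\times$. We show that the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\varphi$ is a section of $g_*\mathcal O_V(-\lfloor B\rfloor+\Sigma)$ on $U$.
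\item $\ord_E\varphi+a(E)>0$ for every vertical $E$ whose center on $T$ meets $U$.
\item $\ord_P\varphi+t_P>0$ for every $P$ whose center on $T$ meets $U$.
\item $\varphi$ is a section of $\mu_*\mathcal O_Z(-\lfloor B_Z\rfloor)$ on $U$.
\end{enumerate}

Assume (1). Then $B-\ddiv\varphi\leq\{B\}+\Sigma$ over $U$. The normalization of $(V,\{B\}+\Sigma)$ is log canonical. Its log canonical centers correspond to strata of $(V,\Sigma)$, so they dominate $T$. Every vertical divisor therefore has positive log discrepancy with respect to this pair, which gives (2).

Assume (2). If $E$ is a vertical prime divisor on $V$ over $U$ with coefficient $b$ in $B$, then $\ord_E\varphi>b-1$, that is, $\ord_E\varphi\geq\lfloor b\rfloor$. At the horizontal points of codimension one, which include the singular ones, $\varphi$ is a unit and $-\lfloor B\rfloor+\Sigma$ is effective. Since $V$ satisfies Serre's condition $S_2$, we obtain (1).

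Conditions (2) and (3) are equivalent by the definition of $t_P$. Applying (3) to the prime divisors on $Z$ gives (4). Finally, (4) means that $B_Z-\ddiv\varphi\leq\{B_Z\}$ over $U$. The pair $(Z,\{B_Z\})$ is klt, so (3) follows from Theorem \ref{thm-cbf} (i).
\end{step}
This proves the lemma.
\end{proof}

Apart from Theorem \ref{thm-adj} (i), the next proposition is all that we will use about quasi-log structures.

\begin{prop}\label{prop-model}
Let $[X,\omega]$ be a quasi-log scheme that is proper over $S$, and let $N$ be nef and log big over $S$. Let $W$ be a qlc stratum of maximal dimension, and let $X'$ be the union of $X_{-\infty}$ and all the other qlc strata.

Then there are a smooth variety $Z$ projective over $S$, a proper birational morphism $\mu\colon Z\to W\subset X$, and a $\mathbb Q$-divisor $\Delta$ on $Z$ with snc support such that
\begin{enumerate}[{\rm (a)}]
\item $\mu^*(\omega+N)-(K_Z+\Delta)$ is ample;
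\item the pull-back of functions induces an isomorphism $\mathcal I_{X'}\simeq\mu_*\mathcal O_Z(-\lfloor\Delta\rfloor)$;
\item every component of $\Delta$ with coefficient at least one is mapped into $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $X\setminus X'$ is a nonempty open subset of $W$. We take $f$, $Y'$, and $V$ as in Theorem \ref{thm-adj} (ii) and put
$$
B=(B_Y+Y')|_V,\qquad \Sigma=B_Y^{=1}|_V.
$$
Then $(V,B)$ is an snc pair, $\Sigma$ is Cartier, and $K_V+B\sim_{\mathbb R}(f^*\omega)|_V$. Moreover,
\begin{equation}\label{eq-ideal}
\mathcal I_{X'}\simeq f_*\mathcal O_V(-\lfloor B\rfloor+\Sigma).
\end{equation}
A stratum of $(V,\Sigma)$ is a stratum of $(Y,B_Y)$ that is not contained in $Y'$. Hence it is mapped onto $W$. On the other hand, $Y'|_V$ and $B^{>1}$ are mapped into $X'$. So the horizontal coefficients of $B$ are at most one, and $\Sigma$ is the horizontal part of $B^{=1}$. By \eqref{eq-ideal}, the sheaf $f_*\mathcal O_V(\lceil -B^{<1}\rceil)$ is the structure sheaf on $X\setminus X'$.

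Let $W^\nu\to W$ be the normalization. Each component of $V$ is smooth and dominates $W$, so it maps to $W^\nu$. These morphisms agree on the pairwise intersections, because those are reduced and each of their components dominates $W$. Since $V$ is snc, they glue to a morphism $g\colon V\to W^\nu$. It is projective because $V$ is quasi-projective.

The finite $\mathcal O_{W^\nu}$-algebra $g_*\mathcal O_V$ is torsion-free of rank one, so it equals $\mathcal O_{W^\nu}$. Thus $g\colon(V,B)\to W^\nu$ is a basic $\mathbb R$-slc-trivial fibration, with $D$ representing the pull-back of $\omega$. Lemma \ref{lem-model} and \eqref{eq-ideal} now give (a) and (b). By (b), the function $1$ is a section of $\mathcal O_Z(-\lfloor\Delta\rfloor)$ over $X\setminus X'$. This gives (c).
\end{proof}

\section{Non-vanishing for approximate multiples}\label{sec4}

In this section, we fix a vector $\alpha=(\alpha_1,\ldots,\alpha_r)\in\mathbb R^r$, $r\geq1$, whose coordinates are linearly independent over $\mathbb Q$. For $\delta>0$ we put
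$$
\Lambda_\delta=\{p\in\mathbb Z^r \mid \text{$\|p-t\alpha\|<\delta$ for some real number $t>1/\delta$}\}.
$$

\begin{defn}\label{def-almost}
A statement holds for {\em almost all $p$} if there is $\delta>0$ such that it holds for every $p\in\Lambda_\delta$.
\end{defn}

When $r=1$ and $\alpha=1$, this means that it holds for every $p\gg0$.

\begin{lem}\label{lem-kronecker}
For every $\delta>0$, there are $p_1,\ldots,p_k\in\Lambda_\delta$ such that
\begin{enumerate}[{\rm (i)}]
\item $\alpha$ lies in the interior of the convex cone spanned by $p_1,\ldots,p_k$;
\item almost all $p$ belong to the semigroup generated by $p_1,\ldots,p_k$.
\end{enumerate}
\end{lem}

\begin{proof}
By Kronecker's theorem, every half-line with direction $\alpha$ has dense image in $\mathbb R^r/\Lambda$, for any subgroup $\Lambda\subset\mathbb Z^r$ of finite index. In particular, $\alpha$ is in the closure of the convex cone spanned by $\Lambda_\delta$. Suppose that it is not an interior point. Then there is a linear form $\ell\neq0$ with $\ell(\alpha)=0$ and $\ell\geq0$ on $\Lambda_\delta$. Choose $v$ with $\|v\|<\delta$ and $\ell(v)<0$. There are lattice points arbitrarily close to the half-line $\{t\alpha+v\mid t>1/\delta\}$. This gives $p\in\Lambda_\delta$ with $\ell(p)<0$, a contradiction.

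It follows that the subgroup $\Lambda$ generated by $\Lambda_\delta$ has finite index. By Kronecker's theorem again, every coset of $\Lambda$ in $\mathbb Z^r$ meets $\Lambda_\delta$. Hence $\Lambda=\mathbb Z^r$. We can therefore choose $p_1,\ldots,p_k\in\Lambda_\delta$ that satisfy (i) and generate the group $\mathbb Z^r$.

Let $\sigma$ be the cone spanned by the $p_j$ and put $Q=\sum_j\mathbb Z_{\geq0}\,p_j$. There is a finite set $R\subset\mathbb Z^r$ with $\sigma\cap\mathbb Z^r\subset Q+R$. Since $Q$ generates $\mathbb Z^r$, there is $u\in Q$ with $u+R\subset Q$. Then $(u+\sigma)\cap\mathbb Z^r\subset Q$. By (i), almost all $p$ lie in $u+\sigma$. This proves (ii).
\end{proof}

Given line bundles $L_1,\ldots,L_r$ and $v\in\mathbb R^r$, we write
$$
L(v)=\sum_{i=1}^r v_iL_i,\qquad L=L(\alpha).
$$
We use the same symbols for their pull-backs. For the rest of this section, $Z$ is a smooth variety that is projective over an affine scheme $S$. The $L_i$ are line bundles on $Z$, and $L$ is nef over $S$.

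\begin{rem}\label{rem-ample}
Let $\Delta$ be an $\mathbb R$-divisor with snc support such that $qL-(K_Z+\Delta)$ is ample for some $q$. Then
$$
L(p)-(K_Z+\Delta)=\bigl(qL-(K_Z+\Delta)\bigr)+(t-q)L+L(p-t\alpha)
$$
is ample for almost all $p$. Hence $H^i(Z,L(p)-\lfloor\Delta\rfloor)=0$ for $i>0$ and almost all $p$.
\end{rem}

The first of the next two lemmas extends Shokurov's non-vanishing theorem. We prove them together, following the classical argument (see \cite[Chapters 2 and 3]{kmm}).

\begin{lem}\label{lem-nv}
Let $\Delta$ be an $\mathbb R$-divisor on $Z$ with snc support and coefficients less than one. Assume that $qL-(K_Z+\Delta)$ is ample for some $q$. Then $H^0(Z,L(p)-\lfloor\Delta\rfloor)\neq0$ for almost all $p$.
\end{lem}

\begin{lem}\label{lem-lift}
Let $\Delta$ and $F$ be $\mathbb R$-divisors on $Z$ such that $\Supp\Delta\cup\Supp F$ is snc. Assume that $F$ is effective and nonzero, and that no component of $\Delta$ with coefficient at least one meets $\Supp F$. Let $c>0$ be the largest number such that every component of $F$ has coefficient at most one in $\Delta+cF$. Assume that $qL-(K_Z+\Delta+cF)$ is ample for some $q$.

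Then $F$ has a component $E$ such that, for almost all $p$, there is a nonzero rational section $s$ of $L(p)$ with
$$
\ddiv s\geq\lfloor\Delta\rfloor\qquad\text{and}\qquad\ord_Es=0.
$$
\end{lem}

\begin{proof}[Proof of Lemmas \ref{lem-nv} and \ref{lem-lift}]
We use induction on $d=\dim Z$. There is nothing to prove if $d=0$.
\setcounter{step}{0}
\begin{step}
We deduce Lemma \ref{lem-lift} in dimension $d$ from Lemma \ref{lem-nv} in dimension $d-1$. Let $E$ be a component of $F$ whose coefficient in $\Delta+cF$ is one. For small $\varepsilon>0$, put
$$
\Delta_1=\Delta+cF-\varepsilon\bigl(F-(\mult_EF)E\bigr).
$$
Then $\Delta_1\geq\Delta$ and $qL-(K_Z+\Delta_1)$ is ample. The divisor $\Delta_E=(\Delta_1-E)|_E$ has snc support and coefficients less than one, and $qL-(K_E+\Delta_E)$ is ample. By Remark \ref{rem-ample}, the restriction map
$$
H^0(Z,L(p)-\lfloor\Delta_1\rfloor+E)\longrightarrow H^0(E,L(p)-\lfloor\Delta_E\rfloor)
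$$
is surjective for almost all $p$. Its target is nonzero for almost all $p$ by induction. Let $s$ be a lift of a nonzero element. Then $\ord_Es=0$ and $\ddiv s\geq\lfloor\Delta_1\rfloor-E\geq\lfloor\Delta\rfloor$.
\end{step}
\begin{step}
We begin the proof of Lemma \ref{lem-nv} in dimension $d$. Suppose that the image of $Z$ in $S$ has positive dimension. Let $Z_s$ be the fiber over a very general point of this image. It is smooth and transversal to the strata of $\Supp\Delta$. By generic base change, every section of $(L(p)-\lfloor\Delta\rfloor)|_{Z_s}$ extends to $Z$, for all of the countably many $p\in\mathbb Z^r$. We conclude by applying the induction hypothesis to a component of $Z_s$. From now on, we may assume that $Z$ is projective.

Suppose that $L$ is numerically trivial. Then so is each $L_i$, because the $\alpha_i$ are linearly independent over $\mathbb Q$. Moreover, $-(K_Z+\Delta)$ is ample. By Kawamata--Viehweg vanishing and Riemann--Roch,
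$$
h^0(Z,L(p)-\lfloor\Delta\rfloor)=\chi(Z,-\lfloor\Delta\rfloor)=h^0(Z,-\lfloor\Delta\rfloor)>0
$$
for every $p$.
\end{step}
\begin{step}
Suppose that $L$ is not numerically trivial, and put $H=qL-(K_Z+\Delta)$. Then $L\cdot H^{d-1}>0$, so $(tL+\frac12H)^d>d^d$ for some $t>0$. Choose an ample $\mathbb Q$-divisor $H'$ so close to $tL+\frac12H$ that $H'^d>d^d$ and $tL+H-H'$ is ample. Fix a point $z\notin\Supp\Delta$. By Riemann--Roch, there is an effective $\mathbb Q$-divisor $F_0\sim_{\mathbb Q}H'$ with $\mult_zF_0>d$.

Let $\rho\colon Z'\to Z$ be a log resolution of $\Supp\Delta\cup\Supp F_0$ given by a sequence of blow-ups, starting with the blow-up of $z$. Write $K_{Z'}+\Delta'=\rho^*(K_Z+\Delta)$. Choose a small effective $\rho$-exceptional $\mathbb Q$-divisor $G$ such that $\rho^*(tL+H-H')-G$ is ample and the coefficients of $\Delta'+G$ are less than one.

The number $c$ of Lemma \ref{lem-lift} for $\Delta'+G$ and $F=\rho^*F_0$ is less than one, since $\mult_zF_0>d$. Hence
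$$
(q+t)L-(K_{Z'}+\Delta'+G+cF)=\bigl(\rho^*(tL+H-H')-G\bigr)+(1-c)\rho^*H'
$$
is ample. By Step 1, for almost all $p$ there is a nonzero rational section $s$ of $L(p)$ with $\ddiv s\geq\lfloor\Delta'+G\rfloor$ on $Z'$. On $Z$ it satisfies $\ddiv s\geq\lfloor\Delta\rfloor$.
\end{step}
The induction is complete.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-real}}\label{sec5}

Both theorems follow from a single statement. We keep the notation of Section \ref{sec4}.

\begin{thm}\label{thm-approx}
Let $[X,\omega]$ be a quasi-log scheme, let $\pi\colon X\to S$ be a proper morphism, and let $L_1,\ldots,L_r$ be line bundles on $X$. Assume that $L=L(\alpha)$ is $\pi$-nef and that $qL-\omega$ is nef and log big over $S$ for some $q>0$. If $L(p)|_{X_{-\infty}}$ is $\pi$-generated for almost all $p$, then $L(p)$ is $\pi$-generated for almost all $p$.
\end{thm}

\begin{proof}
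We may assume that $S$ is affine. We use induction on the number of qlc strata. Take $W$, $X'$, $\mu\colon Z\to W$, and $\Delta$ as in Proposition \ref{prop-model}, with $N=qL-\omega$. Thus
$$
H=qL-(K_Z+\Delta)
$$
is ample. By the hypothesis when $X'=X_{-\infty}$, and by Theorem \ref{thm-adj} (i) and induction otherwise, $L(p)|_{X'}$ is globally generated for almost all $p$.

We call a point $x\in X$, closed or not, {\em good} if $L(p)$ is generated by global sections at $x$ for almost all $p$. Let $\Omega$ be the set of good points.

\setcounter{step}{0}
\begin{step}
We show that $\Omega$ is open and that, for almost all $p$, the line bundle $L(p)$ is generated at every point of $\Omega$.

Let $x\in\Omega$, and choose $\delta$ such that $L(p)$ is generated at $x$ for all $p\in\Lambda_\delta$. Take $p_1,\ldots,p_k\in\Lambda_\delta$ as in Lemma \ref{lem-kronecker}. The $L(p_j)$ are generated on a common open neighborhood of $x$. By Lemma \ref{lem-kronecker} (ii), $L(p)$ is generated on this whole neighborhood for almost all $p$. Hence $\Omega$ is open. Finitely many such neighborhoods cover $\Omega$, which proves the second assertion.

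It remains to show that $\Omega=X$.
\end{step}
\begin{step}
We show that $\Omega$ contains $X'$ and the generic point of $W$. By Proposition \ref{prop-model} (b) and the Leray spectral sequence, we have
\begin{align}
H^0(X,\mathcal I_{X'}\otimes L(p))&=H^0(Z,L(p)-\lfloor\Delta\rfloor),\label{eq-h0}\\
H^1(X,\mathcal I_{X'}\otimes L(p))&\subset H^1(Z,L(p)-\lfloor\Delta\rfloor).\label{eq-h1}
\end{align}
By Remark \ref{rem-ample}, the groups in \eqref{eq-h1} vanish for almost all $p$. For such $p$, the sections of $L(p)|_{X'}$ extend to $X$. Therefore $X'\subset\Omega$.

If $W$ meets $X'$, then the generic point of $W$ is good because $\Omega$ is open. If not, the coefficients of $\Delta$ are less than one. In this case the generic point of $W$ is good by Lemma \ref{lem-nv} and \eqref{eq-h0}.
\end{step}
\begin{step}
Suppose that $\Omega\neq X$. By Step 2, $X\setminus\Omega$ is a proper closed subset of $W$ that is disjoint from $X'$. Let $c_0$ be the sum of $\dim Z$ and the absolute values of the coefficients of $\Delta$. Choose $\delta>0$ so small that
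\begin{itemize}
\item $L(p)$ is generated on $\Omega$ for every $p\in\Lambda_\delta$;
\item $\frac12H-L(v)$ is ample on $Z$ whenever $\|v\|\leq c_0\delta$.
\end{itemize}
Since $\Omega\neq X$, there is $p_0\in\Lambda_\delta$ such that $L(p_0)$ is not globally generated. Fix $t_0$ with $\|p_0-t_0\alpha\|<\delta$, and let $\mathfrak b$ be the base ideal of $L(p_0)$. The zero set of $\mathfrak b$ is nonempty and lies in $X\setminus\Omega$.

Pick a closed point $z\in Z$ over this zero set. Let $\rho\colon Z'\to Z$ be a sequence of blow-ups along smooth centers lying over the zero set, starting with the blow-up of $z$. We choose it so that $\mathfrak b\cdot\mathcal O_{Z'}=\mathcal O_{Z'}(-F)$ and $\Supp F\cup\rho^{-1}(\Supp\Delta)$ is snc. The line bundle $M=L(p_0)-F$ on $Z'$ is globally generated.

Write $K_{Z'}+\Delta'=\rho^*(K_Z+\Delta)$. By Proposition \ref{prop-model} (c), the coefficients of $\Delta'$ are less than one over $X\setminus X'$. Choose a small effective $\rho$-exceptional $\mathbb Q$-divisor $G$ such that the same holds for $\Delta'+G$ and such that $\frac12\rho^*H-G$ is ample. Then no component of $\Delta'+G$ with coefficient at least one meets $\Supp F$.

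Let $c$ be the number of Lemma \ref{lem-lift} for $\Delta'+G$ and $F$. The divisor obtained by blowing up $z$ has multiplicity at least one in $F$. Its coefficient in $\Delta'+G$ is at least
$$
1-\dim Z+\mult_z\Delta\geq 1-c_0.
$$
Hence $c\leq c_0$, and so $\|c(p_0-t_0\alpha)\|\leq c_0\delta$. It follows that
\begin{align*}
&(q+ct_0)L-(K_{Z'}+\Delta'+G+cF)\\
&\qquad=\Bigl(\tfrac12\rho^*H-G\Bigr)+\rho^*\Bigl(\tfrac12H-L\bigl(c(p_0-t_0\alpha)\bigr)\Bigr)+cM
\end{align*}
is ample.

Let $E$ be the component of $F$ given by Lemma \ref{lem-lift}, and let $x\in X$ be the image of its generic point. For almost all $p$, we obtain a rational section $s$ of $L(p)$ with $\ddiv s\geq\lfloor\Delta'\rfloor$ and $\ord_Es=0$. By \eqref{eq-h0}, it is the pull-back of a global section of $\mathcal I_{X'}\otimes L(p)$ on $X$. Since $\ord_Es=0$, this section does not vanish at $x$. Thus $x$ is good. But $x$ lies in the zero set of $\mathfrak b$, which is contained in $X\setminus\Omega$.
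\end{step}
This contradiction shows that $\Omega=X$, and the theorem follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
This is Theorem \ref{thm-approx} with $r=1$, $\alpha=1$, and $L_1=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
We can write $L=\sum_{i=1}^r\alpha_iL_i$, where the $L_i$ are line bundles and the $\alpha_i$ are linearly independent over $\mathbb Q$. By assumption,
$$
\sum_i\alpha_iL_i|_{X_{-\infty}}=\sum_j\beta_jG_j,
$$
where $\beta_j>0$ and the $G_j$ are $\pi$-generated line bundles on $X_{-\infty}$.

Let $v\in\mathbb Q^r$ be sufficiently close to $\alpha$. Then there is a $\mathbb Q$-linear map $\theta\colon\mathbb R\to\mathbb Q$ with $\theta(\alpha_i)=v_i$ and $\theta(\beta_j)>0$ for all $i$ and $j$. Indeed, extend the $\alpha_i$ to a basis of the $\mathbb Q$-span of the $\alpha_i$ and $\beta_j$, and send the new basis elements to nearby rational numbers. Applying $\theta$ to the relation above gives
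$$
L(v)|_{X_{-\infty}}=\sum_j\theta(\beta_j)G_j\quad\text{in }\Pic(X_{-\infty})\otimes_{\mathbb Z}\mathbb Q.
$$
So $v$ has a positive multiple $p\in\mathbb Z^r$ such that $L(p)|_{X_{-\infty}}$ is $\pi$-generated.

Choose $r$ linearly independent vectors $p_1,\ldots,p_r$ of this kind such that $\alpha=\sum_i\alpha'_ip_i$ with all $\alpha'_i>0$. The $\alpha'_i$ are again linearly independent over $\mathbb Q$. We replace $L_i$ by $L(p_i)$ and $\alpha_i$ by $\alpha'_i$. Now each $L_i|_{X_{-\infty}}$ is $\pi$-generated, and almost all $p$ have positive coordinates. By Theorem \ref{thm-approx}, $L(p)$ is $\pi$-generated for almost all $p$. By Lemma \ref{lem-kronecker} (i), $L$ is a positive combination of such line bundles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lc}]
The pair $[X,K_X+\Delta]$ is a quasi-log scheme with $X_{-\infty}=\emptyset$. Its qlc strata are $X$ and the log canonical centers (see \cite[Section 6.4]{f-book}). Hence Theorem \ref{thm-real} applies.
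\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-proj}]
By Theorem \ref{thm-real}, we have $L=\sum_j\beta_jG_j$, where $\beta_j>0$ and the $G_j$ are $\pi$-generated line bundles. The line bundle $G=\sum_jG_j$ is $\pi$-generated and has positive degree on every curve contracted by $\pi$. Thus it is $\pi$-ample. For small $\varepsilon>0$, the class $L-\varepsilon G$ is $\pi$-semi-ample. Therefore $L$ is $\pi$-ample.
\end{proof}

\section{Proof of Theorem \ref{thm-eff}}\label{sec6}

We need a relative version of the construction of Angehrn and Siu \cite{as}, for a pair that is only assumed to be klt at the point in question. The argument is that of \cite[Section 6]{kollar-pairs}. We include it because our hypotheses are slightly different.

\begin{lem}\label{lem-as}
Let $T$ be a normal variety of positive dimension. Let $T\to S$ be a projective morphism to an affine scheme, with fibers of dimension at most $n$, and let $A$ be an ample line bundle on $T$. Let $\Theta$ be an effective $\mathbb Q$-divisor such that $K_T+\Theta$ is $\mathbb Q$-Cartier and $(T,\Theta)$ is klt at a closed point $y$.

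Then, for every $\varepsilon>0$, there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}\lambda A$ with $\lambda<n(n+1)/2+\varepsilon$ such that $y$ is an isolated point of the non-klt locus $\Nklt(T,\Theta+D)$.
\end{lem}

\begin{proof}
Fix a rational number $\eta$ with $0<\eta<\varepsilon/(n+1)$. Let $s\in S$ be the image of $y$. We say that an effective $\mathbb Q$-divisor has {\em cost} $\lambda$ if it is $\mathbb Q$-linearly equivalent to $\lambda A$.

\setcounter{step}{0}
\begin{step}
Let $R$ be a subvariety of the fiber $T_s$ that contains $y$, and put $k=\dim R$. Let $D$ have cost $\lambda\geq 0$. We assume one of the following:
\begin{itemize}
\item $(T,\Theta+D)$ is log canonical at $y$, and $R$ is a log canonical center;
\item $R=T$ and $D=0$.
\end{itemize}
We construct $D'$ of cost at most $\lambda+k+\eta$ such that $y\in\Nklt(T,\Theta+D')$. Near $y$, this locus will be contained in $R$, and in a proper closed subset of $R$ if $k>0$.

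Choose a large and divisible integer $l\geq2$ and put $P=l(k+\eta)A$. We may assume that $\mathcal I_R\otimes P$ is generated by a finite-dimensional space $\mathcal U$ of global sections, and that $H^0(T,P)\to H^0(R,P|_R)$ is surjective.

In the first case, take a log resolution of $(T,\Theta+D)$ with a prime divisor $E$ of log discrepancy zero and center $R$, and put $b=\ord_ED$. In the second case, put $b=0$. Fix a rational number $0<\delta<1$ with $\delta(lk+1)b\leq 1/l$. The pair $(T,\Theta+(1-\delta)D)$ is klt near $y$.

If $k=0$, we are in the first case. We take $D'=(1-\delta)D+\frac1l\ddiv u$ for a general $u\in\mathcal U$. The log discrepancy of $E$ becomes at most $\delta b-1/l\leq0$. By Bertini's theorem, the new pair is klt in a punctured neighborhood of $y$. From now on, let $k>0$.

We claim that there is a dense smooth open subset $R^\circ\subset R$ with the following property. If $w\in R^\circ$, $0\neq\sigma\in H^0(T,P)$, and $\sigma|_R$ vanishes to order at least $lk+1$ at $w$, then
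\begin{equation}\label{eq-nklt}
w\in\Nklt\bigl(T,\Theta+(1-\delta)D+\tfrac1l\ddiv\sigma\bigr).
\end{equation}
If $R=T$, take the smooth locus minus $\Supp\Theta$, and consider the blow-up of $w$. Otherwise, remove from $E$ the other exceptional divisors and the other components of the strict transform of $\Theta+D$. Shrink the result to a dense open set $E^\circ$ that is smooth over the smooth locus of $R$, and let $R^\circ$ be its image.

Consider a generic point of the fiber of $E^\circ$ over $w$. There the resolution has regular parameters $x,y_1,\ldots,y_k$, where $x$ defines $E$ and the $y_i$ restrict to the pull-backs of parameters of $R$ at $w$. Let $v$ be the monomial valuation with $v(x)=lk+1$ and $v(y_i)=1$. Its log discrepancy with respect to $(T,\Theta+D)$ is $k$. Moreover, $v(D)=(lk+1)b$ and $v(\sigma)\geq lk+1$. So its log discrepancy with respect to the pair in \eqref{eq-nklt} is at most $\delta(lk+1)b-1/l\leq0$. This proves the claim.

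Choose a smooth affine pointed curve $(C,0)$ and a morphism $\gamma\colon C\to R$ such that $\gamma(0)=y$ and $\gamma(C)$ meets $R^\circ$. Since $A^k\cdot R\geq1$ and $l$ is large, we have
$$
h^0(R,P|_R)>\binom{lk+k}{k}.
$$
We solve linear equations over $\mathbb C(C)$, multiply the solution by a power of a local parameter at $0$, shrink $C$, and lift from $R$ to $T$. This gives an algebraic family $(\sigma_c)_{c\in C}$ in $H^0(T,P)$ such that $\sigma_0|_R\neq0$ and, for general $c$, the restriction $\sigma_c|_R$ vanishes to order at least $lk+1$ at $\gamma(c)$.

Take a general $u\in\mathcal U$ and put
$$
D_c=(1-\delta)D+\tfrac1l\ddiv(\sigma_c+u),\qquad D'=D_0.
$$
By Bertini's theorem, $\Nklt(T,\Theta+D')$ is contained near $y$ in $R\cap\{\sigma_0=0\}$. Suppose that $(T,\Theta+D')$ is klt at $y$. By inversion of adjunction \cite[Theorem 5.50]{km}, the total space of the family $(T,\Theta+D_c)$ is then klt near $(y,0)$. Hence $(T,\Theta+D_c)$ is klt at $\gamma(c)$ for general $c$. This contradicts \eqref{eq-nklt}, so $D'$ has the required properties.
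\end{step}
\begin{step}
If $T=T_s$, we start with $R=T$ and $D=0$. Otherwise, take many general elements $\varphi_i$ of a finite-dimensional space that generates the maximal ideal of $s$. The divisor $\frac12\sum_i\ddiv\varphi_i$ on $T$ has cost zero. When added to $\Theta$, it gives a pair that is not klt at $y$ and is klt near $y$ outside $T_s$. We multiply it by its log canonical threshold at $y$ and start with a log canonical center $R$ through $y$.

Now apply Step 1. If $k>0$, multiply $D'$ by its log canonical threshold at $y$, which is at most one. Then choose a log canonical center through $y$. It has dimension less than $k$, and we repeat the procedure. We stop after applying Step 1 with $k=0$. The total cost is at most $\sum_{k=0}^n(k+\eta)<n(n+1)/2+\varepsilon$.
\end{step}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eff}]
We may assume that $S$ is affine, and we use induction on the number of qlc strata. Take $W$, $X'$, $\mu\colon Z\to W$, and $\Delta$ as in Proposition \ref{prop-model}, with $N=qL-\omega$. Then $H=q\mu^*L-(K_Z+\Delta)$ is ample. We increase $q$ slightly to make it rational, keeping $m>q+n(n+1)/2$. Fix a rational number $\varepsilon>0$ with
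$$
m>q+\frac{n(n+1)}2+2\varepsilon.
$$
By the hypothesis or by induction, $mL|_{X'}$ is globally generated. As in \eqref{eq-h1}, we have $H^1(X,\mathcal I_{X'}\otimes mL)=0$. Hence $mL$ is generated at every point of $X'$. It remains to consider a closed point $x\in W\setminus X'$.

\setcounter{step}{0}
\begin{step}
By Theorem \ref{thm-main}, all large multiples of $L$ are globally generated. So there is a proper surjective morphism with connected fibers from $W^\nu$ to a normal variety $T$, projective over $S$, such that $L|_{W^\nu}$ is the pull-back of an ample line bundle $A$ on $T$. Let $g\colon Z\to W^\nu\to T$ be the composite. Then $g_*\mathcal O_Z=\mathcal O_T$. Choose a closed point $z\in\mu^{-1}(x)$ and put
$$
y=g(z),\qquad \Gamma=g(\mu^{-1}(X')),\qquad \mathcal J=g_*\mathcal O_Z(-\lfloor\Delta\rfloor).
$$

Suppose that $y\in\Gamma$. Then some section of $mL$ has a pull-back to $Z$ that is nonzero at a point of $g^{-1}(y)$. This pull-back comes from a section of $mA$, so it is also nonzero at $z$. Thus $mL$ is generated at $x$. We may therefore assume that $y\notin\Gamma$.

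By Proposition \ref{prop-model} (b), the direct image of $\mathcal O_Z(-\lfloor\Delta\rfloor)$ on $W$ consists of regular functions. Since $W^\nu\to W$ is affine, the same is true on $W^\nu$. Hence $\mathcal J$ is an ideal sheaf on $T$. It is trivial outside $\Gamma$ by Proposition \ref{prop-model} (c). Furthermore,
$$
H^0(T,\mathcal J\otimes mA)=H^0(X,\mathcal I_{X'}\otimes mL).
$$
So it suffices to find a section of $\mathcal J\otimes mA$ that does not vanish at $y$. This is clear if $T$ is a point, and we assume that $\dim T>0$.
\end{step}
\begin{step}
We realize $\mathcal J$ as a multiplier ideal. Take a general effective $\mathbb Q$-divisor $H'\sim_{\mathbb Q}H$ such that $\Delta+H'$ has snc support and $\lfloor\Delta+H'\rfloor=\lfloor\Delta\rfloor$. Then $K_Z+\Delta+H'\sim_{\mathbb Q}g^*(qA)$. Over $T\setminus\Gamma$, the coefficients of $\Delta+H'$ are less than one and $\mathcal J$ is trivial. Thus $g\colon(Z,\Delta+H')\to T$ satisfies the assumptions of Lemma \ref{lem-model}, with $\Sigma=0$.

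We apply that lemma with $N=\varepsilon A$, and add to the resulting divisor a general effective representative of the ample class in (a). We obtain a resolution $\tau\colon T'\to T$ and a $\mathbb Q$-divisor $\Theta'$ with snc support such that
$$
K_{T'}+\Theta'\sim_{\mathbb Q}(q+\varepsilon)\tau^*A,\qquad \tau_*\mathcal O_{T'}(-\lfloor\Theta'\rfloor)=\mathcal J.
$$
Put $\Theta=\tau_*\Theta'$. Then $K_T+\Theta\sim_{\mathbb Q}(q+\varepsilon)A$ and $K_{T'}+\Theta'=\tau^*(K_T+\Theta)$. The divisor $\Theta$ is effective because $\mathcal J\subset\mathcal O_T$. Hence $\mathcal J$ is the multiplier ideal $\mathcal J(T,\Theta)$. In particular, $(T,\Theta)$ is klt at $y$.
\end{step}
\begin{step}
Take $D\sim_{\mathbb Q}\lambda A$ as in Lemma \ref{lem-as}, and put $\mathcal J'=\mathcal J(T,\Theta+D)\subset\mathcal J$. The class
$$
mA-(K_T+\Theta+D)\sim_{\mathbb Q}(m-q-\varepsilon-\lambda)A
$$
is ample. By Nadel vanishing, $H^1(T,\mathcal J'\otimes mA)=0$. Therefore
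$$
H^0(T,\mathcal J\otimes mA)\longrightarrow H^0\bigl(T,(\mathcal J/\mathcal J')\otimes mA\bigr)
$$
is surjective. The point $y$ is isolated in the support of $\mathcal J/\mathcal J'$, and $\mathcal J_y=\mathcal O_{T,y}$. So $\mathcal J\otimes mA$ has a section that does not vanish at $y$.
\end{step}
Hence $mL$ is generated at $x$, as required.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[A]{ambro}
F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[AS]{as}
U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint bundles,
Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BCHM]{bchm}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[F1]{f-dlt}
O.~Fujino, Base point free theorem of Reid--Fukuda type,
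J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 1--5.

\bibitem[F2]{f-eff}
O.~Fujino, Effective base point free theorem for log canonical pairs---Koll\'ar type theorem,
Tohoku Math. J. (2) \textbf{61} (2009), 475--481.

\bibitem[F3]{f-fund}
O.~Fujino, Fundamental theorems for the log minimal model program,
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[F4]{f-saturation}
O.~Fujino, Basepoint-free theorems: saturation, b-divisors, and canonical bundle formula,
Algebra Number Theory \textbf{6} (2012), 797--823.

\bibitem[F5]{f-rf}
O.~Fujino, Basepoint-free theorem of Reid--Fukuda type for quasi-log schemes,
Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 63--81.

\bibitem[F6]{f-effqlc}
O.~Fujino, Koll\'ar-type effective freeness for quasi-log canonical pairs,
Internat. J. Math. \textbf{27} (2016).

\bibitem[F7]{f-book}
O.~Fujino, {\em Foundations of the minimal model program},
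MSJ Memoirs \textbf{35}, Mathematical Society of Japan, Tokyo, 2017.

\bibitem[F8]{f-slc}
O.~Fujino, Fundamental properties of basic slc-trivial fibrations I,
Publ. Res. Inst. Math. Sci. \textbf{58} (2022), 473--526.

\bibitem[F9]{f-cone}
O.~Fujino, Cone theorem and Mori hyperbolicity,
J. Differential Geom. \textbf{129} (2025).

\bibitem[FH]{fh}
O.~Fujino, K.~Hashizume, Adjunction and inversion of adjunction,
Nagoya Math. J. \textbf{249} (2023), 119--147.

\bibitem[FL]{fl}
O.~Fujino, H.~Liu, On normalization of quasi-log canonical pairs,
Proc. Japan Acad. Ser. A Math. Sci. \textbf{94} (2018), 97--101.

\bibitem[FM]{fm}
O.~Fujino, K.~Miyamoto, Nakai--Moishezon ampleness criterion for real line bundles,
Math. Ann. \textbf{385} (2023), 459--470.

\bibitem[Fk]{fukuda}
S.~Fukuda, A base point free theorem of Reid type,
J. Math. Sci. Univ. Tokyo \textbf{4} (1997), 621--625.

\bibitem[KMM]{kmm}
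Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to the minimal model problem,
in {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. \textbf{10},
North-Holland, Amsterdam, 1987, 283--360.

\bibitem[Ko1]{kollar-eff}
J.~Koll\'ar, Effective base point freeness,
Math. Ann. \textbf{296} (1993), 595--605.

\bibitem[Ko2]{kollar-pairs}
J.~Koll\'ar, Singularities of pairs,
in {\em Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. \textbf{62}, Part 1,
Amer. Math. Soc., Providence, RI, 1997, 221--287.

\bibitem[KoM]{km}
J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, Cambridge, 1998.

\bibitem[L]{liu}
H.~Liu, The Angehrn--Siu type effective freeness for quasi-log canonical pairs,
Kyoto J. Math. \textbf{59} (2019), 455--470.

\bibitem[P]{paun}
M.~P\u{a}un, Relative critical exponents, non-vanishing and metrics with minimal singularities,
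Invent. Math. \textbf{187} (2012), 195--258.

\end{thebibliography}
\end{document}
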